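\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, microtype, hyperref, parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{parametric}{Theorem 2 with parameters}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{An $L^2$ proof of the splitting lemma for coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

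\begin{abstract}
We give a short proof of Studer's splitting lemma for transition maps of coherent sheaves. One orthogonal projection moves the problem to a trivial bundle over an open subset of $\C^N$, where it is solved by successive approximation in $L^2$. The proof needs neither Artin approximation, nor Forstneri\v c's splitting lemma, nor the sup-norm estimates for $\dbar$ behind that lemma. The solution depends continuously on the transition map, which yields the parametric version as well.
\end{abstract}

\maketitle

\section{Introduction}
In Oka theory, local solutions of a nonlinear problem are glued by splitting a transition map. The method goes back to Gromov~\cite{Gromov} and was developed by Forstneri\v c and Prezelj, see~\cite{FP, book}. Studer~\cite{Studer} showed that the splitting can be carried out inside any coherent subsheaf of the sheaf of sections of a vector bundle. His proof has two parts. A lifting lemma, proved with parametric sheaves and Artin's approximation theorem, reduces the statement to free sheaves. The free case is then quoted from Proposition~5.8.4 in~\cite{book}.

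This note gives a proof of Studer's result, Theorem~\ref{splitting} below, in which both parts are replaced. The reduction is done by a single linear operator (Lemma~\ref{operator}), and the free case (Theorem~\ref{free}) is derived from H\"ormander's $L^2$ estimate. The proof is complete at the end of Section~\ref{proof}. Section~\ref{lift section} adds a short proof of the lifting lemma, although we do not need it, and an appendix treats parameters.

\subsection{Motivation}
To split a map $(x,z)\mapsto (x,z+h(x,z))$ over open sets $A$ and $B$ means to find holomorphic maps $a$ on $A$ and $b$ on $B$ with
\begin{equation}\label{cousin}
a+h(\cdot,a)=b \quad\text{on } A\cap B.
\end{equation}

\begin{example}
Suppose that every bounded holomorphic map $c$ on $A\cap B$ can be written as $v(c)-u(c)$, where $u$ and $v$ are bounded linear operators into the spaces of bounded holomorphic maps on $A$ and $B$. For small $h$ the map $c\mapsto h(\cdot,u(c))$ is a contraction near $0$, and its fixed point $c$ gives the solution $a=u(c)$, $b=v(c)$ of~\eqref{cousin}. This is the usual argument. It appears with the implicit function theorem in~\cite[Section~4]{FP}, and as a contraction in~\cite[Lemma~2.4]{ADGWX}, whose authors follow a preprint of OpenAI. The work lies in the hypothesis. It is obtained from solution operators for $\dbar$ with sup-norm bounds up to the boundary of a strongly pseudoconvex domain, see~\cite[Lemma~3.2]{FP}.
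\end{example}

H\"ormander's estimate is more elementary and holds on every bounded pseudoconvex set in $\C^N$. It gives a pointwise bound only at a distance $\rho>0$ from the boundary, at the cost of a factor $\rho^{-N}$. Bracci, Forn\ae ss and Wold~\cite[Section~4]{BFW} and Kusakabe and Matsumura~\cite[Section~3]{KM} prove splitting lemmas on shrinking domains from $L^2$ estimates converted in this way. If such factors enter the error estimate at every step, they multiply, and a rapidly convergent scheme is needed to absorb them.

Our observation is that they need not enter. The Lipschitz estimate for $h$ is pointwise and therefore holds in $L^2$. So we measure all errors in $L^2$, where they decay geometrically with a ratio as small as we please. Sup norms serve only to keep the iterates in the domain of $h$, and their losses do not accumulate. Bounding iterates in one norm and contracting in a weaker one is a familiar device for quasilinear hyperbolic equations~\cite{Majda}. We have not seen it applied to the splitting problem.

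The following notion is taken from~\cite{Studer}.

\begin{definition}
Let $E\to X$ be a holomorphic vector bundle, $U\subset E$ an open set, and $\cF$ a subsheaf of the sheaf of holomorphic sections of $E$. A holomorphic map $\gamma:U\to E$ is a \textit{transition map} of $\cF$ if $\gamma\circ s$ is a local section of $\cF$ for each local section $s$ of $\cF$ with values in $U$.
\end{definition}

\subsection{Results}
Complex spaces are reduced and second countable, and spaces of maps carry the compact open topology. We write $\B_r$ for the open ball of radius $r$ about $0\in\C^m$ and $\|\cdot\|_\infty$ for the supremum norm. A \textit{Stein compact} is a compact set with a basis of open Stein neighborhoods.

\begin{theorem}\label{free}
Let $A,B\subset\C^N$ be compact sets whose union is a Stein compact, and let $V$ be an open neighborhood of $A\cap B$. There are open sets $A'\supset A$ and $B'\supset B$ with $A'\cap B'\subset V$ and a constant $\kappa>0$ with the following property. If $h:V\times\B_2\to\C^m$ is holomorphic and $\|h\|_\infty$ is small enough, then there are holomorphic maps $a:A'\to\B_1$ and $b:B'\to\B_1$ with
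$$a+h(\cdot,a)=b \ \text{ on } A'\cap B', \qquad \|a\|_\infty,\ \|b\|_\infty\leq\kappa\|h\|_\infty.$$
\end{theorem}

\begin{definition}
Subsets $A,B$ of a complex space form a \textit{Cartan pair} if $A$, $B$, $A\cap B$ and $A\cup B$ are Stein compacts and the closures of $A\setminus B$ and $B\setminus A$ are disjoint.
\end{definition}

\begin{theorem}[Splitting Lemma, Studer~\cite{Studer}]\label{splitting}
Let $E$ be a holomorphic vector bundle over a reduced Stein space $X$, which we identify with the zero section, and let $\cF$ be a coherent subsheaf of the sheaf of holomorphic sections of $E$. Let $(A,B)$ be a Cartan pair in $X$ and $U\subset E$ an open neighborhood of $A\cap B$. Then $A$ and $B$ have neighborhoods $A'$ and $B'$ such that every transition map $\gamma:U\to E$ of $\cF$ close enough to the identity admits $\alpha\in\cF(A')$ and $\beta\in\cF(B')$ with
$$\gamma\circ\alpha=\beta\quad\text{on } A'\cap B'.$$
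The sections $\alpha$ and $\beta$ can be chosen so that they tend to zero as $\gamma$ tends to the identity.
\end{theorem}

\begin{remark}
The proof uses only that $A$ and $B$ are compact and that $A\cap B$ and $A\cup B$ are Stein compacts. The separation condition plays no role.
\end{remark}

Besides Cartan's theorems A and B, the open mapping theorem and H\"ormander's estimate, we use three classical facts.
\begin{enumerate}
\item[(a)] The sections of a coherent subsheaf $\cF$ over an open set $W$ form a closed subspace of the Fr\'echet space of holomorphic sections of $E$ over $W$ \cite[p.~235]{GR}.
\item[(b)] A Stein space of bounded embedding dimension, in particular a relatively compact Stein open subset of $X$, embeds as a closed subvariety of some $\C^N$ \cite{Narasimhan}.
\item[(c)] A Stein subvariety of a complex space has an open Stein neighborhood~\cite{Siu}.
\end{enumerate}
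By (c), a Stein compact $K$ in a closed subvariety $Y\subset\C^N$ is a Stein compact in $\C^N$. Indeed, given an open set $O\supset K$ in $\C^N$, choose a Stein neighborhood $Y'\subset Y\cap O$ of $K$ in $Y$ and apply (c) to the subvariety $Y'$ of $O\setminus(Y\setminus Y')$. Passing to $\C^N$ by an embedding is standard in this subject, compare the proof of Theorem~3.2 in~\cite{noncritical}.

For sections $f_1,\ldots,f_m$ of $E$ and $z\in\C^m$ we always write
$$f(x,z)=z_1f_1(x)+\cdots+z_mf_m(x).$$
The next lemma applies to division by the $f_j$ the Hilbert space argument which is used for extension in~\cite[Lemma~3.1]{FP} and credited there to Berndtsson.

\begin{lemma}\label{operator}
Let $W$ be a closed subvariety of a Stein open set $\Omega\subset\C^N$, and let $\cF$ be the sheaf generated by holomorphic sections $f_1,\ldots,f_m$ of a vector bundle over $W$. For each open $V\Subset\Omega$ there is a continuous linear map $R$ from $\cF(W)$ to the Banach space of bounded holomorphic maps $V\to\C^m$ such that $f(\cdot,Rs)=s$ on $V\cap W$ for all $s\in\cF(W)$.
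\end{lemma}

\begin{proof}
The map $\pi:\cO^m(\Omega)\to\cF(W)$, $u\mapsto f(\cdot,u|W)$, is onto by theorem B on $\Omega$. It is a continuous linear map of Fr\'echet spaces by (a), hence open. Choose an open set $V_1$ with $V\Subset V_1\Subset\Omega$. In the Hilbert space of square integrable holomorphic maps $V_1\to\C^m$, let $H_0$ be the closed subspace of those $u$ with $f(\cdot,u)=0$ on $V_1\cap W$, and let $\Pi$ be the orthogonal projection onto $H_0^\perp$. The map $u\mapsto\Pi(u|V_1)|V$ is continuous from $\cO^m(\Omega)$ to the bounded holomorphic maps on $V$, and it vanishes on $\ker\pi$. So it equals $R\circ\pi$ for a continuous linear map $R$. The claimed identity holds since $u|V_1-\Pi(u|V_1)\in H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Let $Y\Subset X$ be a Stein neighborhood of $A\cup B$, regarded as a closed subvariety of $\C^N$. Then $A\cap B$ and $A\cup B$ are Stein compacts in $\C^N$. Choose open sets $V,\Omega\subset\C^N$ with $A\cap B\subset V\Subset\Omega$ such that $\Omega$ is Stein and $W=\Omega\cap Y$ is relatively compact in $U\cap Y$. By theorem A, finitely many $f_1,\ldots,f_m\in\cF(X)$ generate $\cF$ over $W$. After multiplying them by a small constant we have $f(W\times\B_2)\Subset U$. Let $R$ be the operator from Lemma~\ref{operator}.

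Let $\gamma:U\to E$ be a transition map of $\cF$. For each $z\in\B_2$,
$$g(z)=\gamma\circ f(\cdot,z)-f(\cdot,z)$$
belongs to $\cF(W)$. Since $\gamma\circ f$ is holomorphic on $W\times\B_2$, the map $g$ is holomorphic with values in the Fr\'echet space of sections of $E$ over $W$, and so with values in its closed subspace $\cF(W)$. Therefore $h(\cdot,z)=Rg(z)$ defines a holomorphic map $h:V\times\B_2\to\C^m$, and
\begin{equation}\label{lift}
\gamma(f(x,z))=f(x,z+h(x,z)),\qquad x\in V\cap Y,\ z\in\B_2.
\end{equation}
Fix a Hermitian metric on $E$. By the continuity of $R$, the norm $\|h\|_\infty$ is at most a constant times $\sup_{W\times\B_2}|\gamma\circ f-f|$, so it tends to zero as $\gamma$ tends to the identity.

Let $A'$ and $B'$ be the intersections with $Y$ of the neighborhoods which Theorem~\ref{free} provides for $A$, $B$ and $V$. They do not depend on $\gamma$. For $\gamma$ close to the identity the theorem gives $a$ and $b$, and we put $\alpha=f(\cdot,a)\in\cF(A')$ and $\beta=f(\cdot,b)\in\cF(B')$. By~\eqref{lift},
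$$\gamma\circ\alpha=f(\cdot,a+h(\cdot,a))=f(\cdot,b)=\beta\quad\text{on } A'\cap B'.$$
Finally, $\alpha$ and $\beta$ are bounded by a constant times $\|h\|_\infty$.
\end{proof}

\section{Proof of Theorem~\ref{free}}\label{proof}
We use H\"ormander's estimate in the following form~\cite[Theorem~2.2.3]{Hormander}.

\begin{lemma}\label{L2}
Let $D\subset\C^N$ be a bounded pseudoconvex open set. For every $\dbar$-closed $(0,1)$-form $\omega$ with coefficients in $L^2(D)$ there is $w\in L^2(D)$ with $\dbar w=\omega$ and $\|w\|_{L^2(D)}\leq\sqrt{e}\,\diam(D)\,\|\omega\|_{L^2(D)}$.
\end{lemma}

We apply it componentwise and always take the solution of least norm, which depends linearly on $\omega$.

We first fix the domains. Choose bounded open sets $S\supset A$ and $T\supset B$ with $S\cap T\subset V$ (small metric neighborhoods will do), and a Stein open set $D$ with $A\cup B\subset D\Subset S\cup T$. The compact sets $\overline D\setminus T$ and $\overline D\setminus S$ are disjoint. Let $\chi:\C^N\to[0,1]$ be a smooth function equal to $0$ near the first and to $1$ near the second. For a bounded open set $G$ and $t\geq0$ write
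$$G^t=\{x\in G:\dist(x,\C^N\setminus G)>t\}.$$
Put $A'=D^\delta\cap S^\delta$ and $B'=D^\delta\cap T^\delta$, where $\delta>0$ is so small that $A\subset A'$, $B\subset B'$ and
\begin{equation}\label{support}
\overline D\cap\supp\chi\subset T^\delta,\qquad \overline D\cap\supp(1-\chi)\subset S^\delta.
\end{equation}
For $n\geq0$ let $t_n=(1-2^{-n})\delta$ and
$$D_n=D^{t_n},\qquad A_n=D_n\cap S^{t_n},\qquad B_n=D_n\cap T^{t_n},\qquad C_n=A_n\cap B_n\subset V.$$
These sets decrease with $n$. We have $A'\subset A_n$ and $B'\subset B_n$, and $A_n\cup B_n=D_n$ by~\eqref{support}. Each $D_n$ is pseudoconvex, because $-\log\dist(\cdot,\C^N\setminus D)$ is plurisubharmonic on $D$.

\begin{lemma}\label{additive}
There is a constant $M\geq1$, independent of $n$, such that every square integrable holomorphic map $c:C_n\to\C^m$ can be written as $c=v-u$, where $u\in\cO^m(A_n)$ and $v\in\cO^m(B_n)$ depend linearly on $c$ and satisfy
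$$\|u\|_{L^2(A_n)}\leq M\|c\|_{L^2(C_n)},\qquad \sup_{A_{n+1}}|u|\leq 2^{nN}M\|c\|_{L^2(C_n)}.$$
The same estimates hold for $v$ on $B_n$ and $B_{n+1}$.
\end{lemma}

\begin{proof}
By~\eqref{support}, $\chi c$ and $(\chi-1)c$ extend smoothly by zero to $A_n$ and $B_n$ respectively. Their $\dbar$-derivatives fit together to a $\dbar$-closed form $\omega$ on $D_n$, which equals $c\,\dbar\chi$ on $C_n$ and vanishes elsewhere. Solve $\dbar w=\omega$ on $D_n$ by Lemma~\ref{L2} and set
$$u=w-\chi c,\qquad v=w-(\chi-1)c.$$
Then $u$ and $v$ are holomorphic and $v-u=c$. Their $L^2$ norms are at most $(1+\sqrt e\,\diam(D)\sup_D|\dbar\chi|)\,\|c\|_{L^2(C_n)}$. The ball of radius $t_{n+1}-t_n=2^{-n-1}\delta$ about a point of $A_{n+1}$ lies in $A_n$, and likewise for $B_{n+1}$ and $B_n$. The mean value inequality on these balls gives the pointwise estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
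Enlarge $M$ so that $M^2\geq\vol(D)$, and assume that $\eps=\|h\|_\infty$ satisfies
\begin{equation}\label{small}
M^2\eps\leq2^{-N-1}.
\end{equation}
Cauchy's estimate gives
\begin{equation}\label{lipschitz}
|h(x,z)-h(x,z')|\leq\eps|z-z'|,\qquad x\in V,\ z,z'\in\B_1.
\end{equation}
We construct $a_n\in\cO^m(A_n)$ and $b_n\in\cO^m(B_n)$ such that, with the error $c_n=a_n+h(\cdot,a_n)-b_n$ on $C_n$,
\begin{equation}\label{induction}
\|a_n\|_\infty,\ \|b_n\|_\infty\leq2M^2\eps\,(1-2^{-n}),\qquad \|c_n\|_{L^2(C_n)}\leq(M\eps)^{n+1}.
\end{equation}
Since $2M^2\eps\leq1/2$, the first bound keeps $a_n$ and $b_n$ in $\B_1$, so that $c_n$ is defined.

For $n=0$ take $a_0=0$ and $b_0=0$. Given $a_n$ and $b_n$, write $c_n=v_n-u_n$ by Lemma~\ref{additive} and set
$$a_{n+1}=a_n+u_n \ \text{ on } A_{n+1},\qquad b_{n+1}=b_n+v_n \ \text{ on } B_{n+1}.$$
By Lemma~\ref{additive}, \eqref{induction} and~\eqref{small},
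\begin{equation}\label{increments}
\sup_{A_{n+1}}|u_n|,\ \sup_{B_{n+1}}|v_n|\leq2^{nN}M(M\eps)^{n+1}\leq2^{-n}M^2\eps,
\end{equation}
which gives the first bound in~\eqref{induction} for $n+1$. Since $c_n+u_n-v_n=0$, the new error is $c_{n+1}=h(\cdot,a_{n+1})-h(\cdot,a_n)$. Hence~\eqref{lipschitz} yields
$$\|c_{n+1}\|_{L^2(C_{n+1})}\leq\eps\|u_n\|_{L^2(A_n)}\leq M\eps\,\|c_n\|_{L^2(C_n)},$$
and the induction is complete.

By~\eqref{increments}, $a_n$ and $b_n$ converge uniformly on $A'$ and $B'$ to holomorphic maps $a$ and $b$ bounded by $2M^2\eps\leq 1/2$. On $A'\cap B'$ the errors $c_n$ converge uniformly to $a+h(\cdot,a)-b$, and they converge to zero in $L^2$. This proves the theorem with $\kappa=2M^2$.
\end{proof}

\section{The lifting lemma}\label{lift section}
For Theorem~\ref{splitting} the lift~\eqref{lift} over a smaller base was enough. Theorem~1 of~\cite{Studer} provides a lift without shrinking. For completeness we show that this does not require Artin approximation either. The reason is the classical fact that holomorphic maps lift through surjections of Fr\'echet spaces, which goes back to Grothendieck~\cite{Grothendieck}. We include a proof for the ball.

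\begin{theorem}[Lifting Lemma, Studer~\cite{Studer}]
Let $\cF$ be generated by holomorphic sections $f_1,\ldots,f_m$ of a vector bundle $E$ over a reduced Stein space $W$. Let $r>0$ and let $U\subset E$ be an open set containing $f(W\times\B_r)$. Every transition map $\gamma:U\to E$ of $\cF$ admits a fiber preserving holomorphic map $\tilde\gamma:W\times\B_r\to W\times\C^m$ with $f\circ\tilde\gamma=\gamma\circ f$. It can be chosen so that it tends to the identity as $\gamma$ does.
\end{theorem}

\begin{proof}
As in Lemma~\ref{operator}, the map $\pi:\cO^m(W)\to\cF(W)$, $u\mapsto f(\cdot,u)$, is an open surjection. So every null sequence in $\cF(W)$ is the image of a null sequence. Let $\cH$ be the Fr\'echet space of holomorphic maps $\B_r\to\cF(W)$. We claim that the map $\cO^m(W\times\B_r)\to\cH$ induced by $\pi$ is onto.

Let $g=\sum_I g_Iz^I\in\cH$ and $\mu_I=\sup_{\B_r}|z^I|$. By Cauchy's estimates, $\theta^{|I|}\mu_Ig_I\to0$ as $|I|\to\infty$ for each $\theta\in(0,1)$. Since $\cF(W)$ is metrizable, a diagonal choice gives $\theta_I\in(0,1)$ with $\theta_I\to1$ and $\theta_I^{|I|}\mu_Ig_I\to0$. Lift this sequence to a null sequence $k_I$ in $\cO^m(W)$. As $|z^I|\leq\theta^{|I|}\mu_I$ on $\B_{\theta r}$, the series $\sum_I\theta_I^{-|I|}\mu_I^{-1}k_Iz^I$ converges locally uniformly on $W\times\B_r$. Its sum is a preimage of $g$, which proves the claim.

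Now take $g=\gamma\circ f-f\in\cH$, let $h$ be a preimage, and set $\tilde\gamma(x,z)=(x,z+h(x,z))$. As $\gamma$ tends to the identity, $g$ tends to zero. By the open mapping theorem, $h$ can be chosen to tend to zero too.
\end{proof}

\appendix

\section{The parametric version of Theorem~\ref{splitting}}
Once the domains and the generators are fixed, the proof of Theorem~\ref{splitting} makes no further choices. Parameters therefore need no selection theorem.

\begin{parametric}
In Theorem~\ref{splitting}, the pair $(\alpha,\beta)$ can be chosen as a continuous function of $\gamma$ on a neighborhood $\cU$ of the identity in the space of transition maps $U\to E$ of $\cF$, with value $(0,0)$ at the identity.
\end{parametric}

\begin{proof}
The map $\gamma\mapsto h$ is continuous into the supremum norm, because $R$ is continuous and linear and $f(W\times\B_2)\Subset U$. It sends the identity to $0$. Let $\cU$ be the set of all $\gamma$ for which~\eqref{small} holds.

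We claim that $a_n$ and $b_n$ depend continuously on $h$ in the supremum norms on $A_n$ and $B_n$. This is trivial for $n=0$. If it holds for $n$, then by~\eqref{lipschitz} the error $c_n$ depends continuously on $h$ in the supremum norm, and so in $L^2(C_n)$. The linearity and the estimates in Lemma~\ref{additive} then give the claim for $n+1$. The convergence $(a_n,b_n)\to(a,b)$ is uniform in $h$ by~\eqref{increments} and~\eqref{small}. Hence $(a,b)$ and $(\alpha,\beta)$ are continuous on $\cU$. They vanish when $h=0$.
\end{proof}

In particular, let $\gamma_q\in\cU$ depend continuously on a point $q$ of a compact Hausdorff space. We obtain a continuous family of splittings $(\alpha_q,\beta_q)$ which vanishes wherever $\gamma_q$ is the identity, and which tends to zero uniformly in $q$ as $\gamma_q$ tends to the identity uniformly in $q$. This is the parametric splitting lemma of~\cite{Studer}.

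\end{document}
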